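\documentclass[11pt, leqno]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}[section]
\newtheorem{LEM}[THM]{\textbf{Lemma}}
\newtheorem{CLA}[THM]{\textbf{Claim}}
\newtheorem{CON}[THM]{\textbf{Conjecture}}
\newtheorem{COR}[THM]{\textbf{Corollary}}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{The Hamilton Decomposition Threshold for Regular Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Nash-Williams conjectured that every $k$-regular simple graph on $n$ vertices with $k\ge \lfloor n/2\rfloor$ decomposes into Hamilton cycles and at most one perfect matching. Csaba, K\"uhn, Lo, Osthus and Treglown proved this for large $n$. For multigraphs of multiplicity at most $r$, only an asymptotic version for fixed $r$ was known, due to Pfenninger. We prove the following for all $r$ and all $n\ge n_0$, where $n_0$ does not depend on $r$.

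(1) Every $k$-regular multigraph on $n$ vertices with multiplicity at most $r$ and $k\ge r\lfloor n/2\rfloor$ decomposes into Hamilton cycles and at most one perfect matching. For even $n$ the bound on $k$ is best possible for every $r$.

(2) In a multigraph close to two cliques or to a complete bipartite graph, a sparse and balanced partial Hamilton decomposition covering the atypical edges can be completed.

The proof splits the multigraph into simple graphs after setting a sparse set of edges aside, and then splits these into pieces that can be completed as Latin squares.

\vspace{2mm}

\section{Introduction}

All graphs in this paper are finite and loopless. Parallel edges are allowed, and a graph without them is called \emph{simple}. For a graph $G$, we write $d_G(v)$ for the degree of a vertex $v$, and $\delta(G)$ and $\Delta(G)$ for the least and greatest degree. The number of edges joining $u$ and $v$ is $\mu_G(uv)$, and the largest of these numbers is the \emph{multiplicity} $\mu(G)$. A \emph{Hamilton decomposition} of a $k$-regular graph is a partition of its edges into $\lfloor k/2\rfloor$ Hamilton cycles and, if $k$ is odd, one perfect matching.

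Walecki showed in the nineteenth century that complete graphs have Hamilton decompositions. Nash-Williams~\cite{NW} proposed that about half of the degree is enough.

\begin{CON}[Hamilton Decomposition Conjecture]\label{con:NW}
Every $k$-regular simple graph on $n\ge 3$ vertices with $k\ge\lfloor n/2\rfloor$ has a Hamilton decomposition.
\end{CON}

K\"uhn and Osthus~\cite{KO,KO2} proved this for $k\ge (1/2+o(1))n$. Csaba, K\"uhn, Lo, Osthus and Treglown then removed the error term.

\begin{THM}[\cite{CKLOT}]\label{thm:CKLOT}
Conjecture~\ref{con:NW} holds for all sufficiently large $n$.
\end{THM}

When parallel edges are present, the bound on $k$ has to grow with the multiplicity $r$. The resulting problem has been studied closely for decompositions into perfect matchings. Plantholt and Tipnis~\cite{PT91,PT01} initiated this study, and Vaughan~\cite{V} obtained a 1-factorization for even $n$ and $k\ge (1/2+o(1))rn$. Plantholt and Shan~\cite{PS} lowered the bound to $r(n/2+18)$. Very recently Chen, Folz and Shan~\cite{CFS} confirmed the Overfull Conjecture and its multigraph version for all large orders. These results do not control the cycles formed by two of the matchings. For Hamilton decompositions, the best result that we know of is due to Pfenninger.

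\begin{THM}[\cite{Pf}]\label{thm:Pf}
Fix $r\in\mathbb N$ and $\ve>0$, and let $n$ be sufficiently large. Every $k$-regular graph on $n$ vertices with multiplicity at most $r$ and even degree $k\ge rn/2+\ve n$ has a Hamilton decomposition.
\end{THM}

This leaves open the exact threshold, that is, the multigraph form of Conjecture~\ref{con:NW}. A count suggests the answer. If $k\ge r\lfloor n/2\rfloor$ and $1\le a\le \lfloor n/2\rfloor$, then the number of edges leaving a set of $a$ vertices is at least
\begin{equation}\label{eq:cut}
a\bigl(k-r(a-1)\bigr)=k+(a-1)(k-ra)\ge k,
\end{equation}
which is enough for each Hamilton cycle to cross the cut twice. Our main result is that this bound suffices for large $n$.

\begin{THM}\label{thm:main}
There is an $n_0\in \mathbb N$ with the following property. If $n\ge n_0$, $r\ge 1$ and $k\ge r\lfloor n/2\rfloor$, then every $k$-regular graph on $n$ vertices with multiplicity at most $r$ has a Hamilton decomposition.
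\end{THM}

The bound is best possible for every $r$ and every even $n\ge 6$. Take two copies of $K_{n/2}$ in which each edge has multiplicity $r$, and join them by $r-1$ parallel copies of a perfect matching. This graph is regular of degree $k=rn/2-1$. Only $(r-1)n/2<k-1$ edges join the two halves, so it has no Hamilton decomposition.

Since $n_0$ is independent of $r$, the theorem also describes a region inside the travelling salesman polytope.

\begin{COR}\label{cor:tsp}
Let $n\ge n_0$, and let $x:E(K_n)\to[0,2/\lfloor n/2\rfloor]$ have sum $2$ at each vertex. Then $x$ is a convex combination of incidence vectors of Hamilton cycles.
\end{COR}

The hard cases of Theorem~\ref{thm:main} are the graphs close to two cliques or to a complete bipartite graph. We treat both through one completion theorem, for which we need some definitions.

A \emph{frame} on an $n$-element set $V$ is a partition $(V_1,V_2)$ of $V$ that is declared to be either a \emph{clique frame} or a \emph{bipartite frame}. For $a\in\{1,2\}$, put $a^*=a$ in the first case and $a^*=3-a$ in the second. An edge is \emph{good} if it joins $V_a$ to $V_{a^*}$ for some $a$, and \emph{bad} otherwise. A \emph{linear forest} is a graph whose components are paths with at least one edge. For a linear forest $F$ with $V(F)\subseteq V$, we put $d_F(v)=0$ when $v\notin V(F)$. We call $F$ \emph{balanced} if
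\begin{enumerate}[---]
\item in a clique frame, the number of paths of $F$ with one end in $V_1$ and the other in $V_2$ is positive and even;
\item in a bipartite frame, $\sum_{v\in V_1}(2-d_F(v))=\sum_{v\in V_2}(2-d_F(v))$.
\end{enumerate}
An \emph{$(r,\eta)$-system} consists of a frame, a set $V_0\subseteq V$, a graph $H$ on $V\setminus V_0$, and balanced linear forests $F_i$ $(i\in C)$, such that the following hold.
\begin{enumerate}[(S1)]
\item $|V_a\setminus V_0|=(1/2\pm\eta)n$ for $a=1,2$, and $|C|\le (1/4+\eta)rn$.
\item All edges of $H$ are good, $\mu(H)\le r$, and $\delta(H)\ge (1/2-\eta)rn$.
\item $|V(F_i)|\le\sqrt\eta\, n$, and every vertex of $V_0$ has degree $2$ in $F_i$, for all $i\in C$.
\item $d_H(v)=\sum_{i\in C}(2-d_{F_i}(v))$ for all $v\in V\setminus V_0$.
\end{enumerate}
The graphs $H$ and $F_i$ are edge-disjoint, although they may contain edges parallel to one another. A \emph{completion} is a distribution of the edges of $H$ among the $F_i$ that turns each $F_i$ into a Hamilton cycle on $V$.

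\begin{THM}\label{thm:complete}
There are $\eta_0>0$ and $n_1\in\mathbb N$ such that, for every $r\ge1$, every $(r,\eta_0)$-system on $n\ge n_1$ vertices has a completion.
\end{THM}

Our starting point is the method of Plantholt and Shan~\cite{PS}, which goes back to~\cite{PT91}. One removes a sparse subgraph to get rid of the divisibility obstructions, splits the rest into simple graphs with prescribed degrees, and applies a known theorem to each piece. In~\cite{PS} the removed subgraph consists of whole Hamilton cycles and perfect matchings. At the exact threshold we cannot afford this, since the pieces would fall below the range of Theorem~\ref{thm:CKLOT}. Moreover, pieces of odd degree would leave perfect matchings that need not combine into Hamilton cycles. We therefore distribute the removed edges thinly over the unfinished cycles (Lemma~\ref{lem:split}). We then use the same idea a second time, to split each simple graph into pieces that can be completed as Latin squares. The resulting $2$-factors are made connected by switches with $14$ edges. Each switch merges two cycles of one factor and leaves the number of cycles in every other factor unchanged. Theorem~\ref{thm:CKLOT} is not used.

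Several other ingredients have precedents. The division into three cases, and the covering of exceptional vertices by path systems, follow~\cite{CKLOT}. Pfenninger~\cite{Pf} also reduces multigraphs to robust outexpanders. Merging cycles by switches in a blown-up cycle appears in~\cite{KO}, correcting degrees with a sparse set of edges in~\cite{BKLOT}, and routing groups of colors between vertex classes in~\cite{FFJ}.

Section 2 collects notation and tools. Theorem~\ref{thm:complete} is proved in Section 3, and Theorem~\ref{thm:main} and Corollary~\ref{cor:tsp} in Section 4.

\section{Notation and preliminaries}

For $X,Y\subseteq V(G)$, not necessarily disjoint, put $e_G(X,Y)=\sum_{x\in X,\,y\in Y}\mu_G(xy)$. In a digraph $D$, we let $e_D(X,Y)$ count the arcs from $X$ to $Y$. A digraph is \emph{$d$-regular} if all in- and outdegrees equal $d$. Its multiplicity is the largest number of arcs with the same tail and the same head, and it is \emph{simple} if this is at most one. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Constants implied by $O(\cdot)$ are absolute, and those implied by $O_L(\cdot)$ depend only on $L$. None depends on $r$.

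A simple digraph on $n$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every $X$ with $\tau n\le |X|\le(1-\tau)n$, at least $|X|+\nu n$ vertices have at least $\nu n$ inneighbors in $X$. We use two theorems on these digraphs.

\begin{THM}[{\cite[Theorem 16]{KOT}}]\label{thm:KOT}
Let $1/n\ll\nu\le\tau\ll\alpha<1$. A robust $(\nu,\tau)$-outexpander on $n$ vertices with all in- and outdegrees at least $\alpha n$ has a directed Hamilton cycle.
\end{THM}

\begin{THM}[{\cite[Theorem 1.2]{KO}}]\label{thm:KO}
For every $\alpha>0$ there is a $\tau>0$ such that the following holds for every $\nu>0$ and all large $n$. Every $d$-regular robust $(\nu,\tau)$-outexpander on $n$ vertices with $d\ge\alpha n$ decomposes into directed Hamilton cycles.
\end{THM}

A tripartite graph is \emph{divisible} if each vertex has equally many neighbors in the two other parts. The next theorem is due to Barber, K\"uhn, Lo, Osthus and Taylor, and rests on a fractional result of Bowditch and Dukes.

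\begin{THM}[{\cite[Theorem 1.2(i)]{BKLOT}}]\label{thm:BKLOT}
Let $N$ be large, and let $T$ be a divisible simple tripartite graph with parts of size $N$. If each vertex has at least $0.99N$ neighbors in each of the other parts, then $T$ decomposes into triangles.
\end{THM}

The following statement combines the edge coloring theorems of K\"onig and of Vizing and Gupta with an observation of McDiarmid~\cite{McD}.

\begin{THM}\label{thm:equal}
Suppose that $t\ge\Delta(G)+\mu(G)$, or that $G$ is bipartite and $t\ge\Delta(G)$. Then $E(G)$ can be partitioned into $t$ matchings whose sizes differ by at most one.
\end{THM}

By Hall's theorem, a simple bipartite graph with two parts of size $t$ and minimum degree at least $t/2$ has a perfect matching. We use this first to allow unequal parts in Theorem~\ref{thm:BKLOT}.

\begin{LEM}\label{lem:latin}
Let $m$ be large, and let $T$ be a divisible simple tripartite graph with parts of size $(1\pm10^{-3})m$. If each vertex has at most $10^{-3}m$ non-neighbors in each of the other parts, then $T$ decomposes into triangles.
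\end{LEM}

\pf Make the parts equal by deleting at most $4\cdot10^{-3}m$ vertices, one at a time. Before deleting $v$, find a perfect matching between its neighborhoods in the two other parts, and remove the triangles that this matching forms with $v$. This preserves divisibility, and gives any other vertex at most one new non-neighbor in each part. So no vertex ever has more than $5\cdot 10^{-3}m$ non-neighbors in another part. Hence all the matchings exist, and Theorem~\ref{thm:BKLOT} applies at the end. \qed

\begin{LEM}\label{lem:equitable}
Consider $N$ items and $t$ colors. Suppose that each item conflicts with at most $t/10$ other items and has at most $t/10$ forbidden colors, and that each color is forbidden for at most $N/10$ items. Then the items can be given permitted colors so that conflicting items have different colors and the sizes of the color classes differ by at most one.
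\end{LEM}

\pf A coloring satisfying the first two requirements exists by the greedy algorithm. Take one that minimizes the sum of the squares of the class sizes. Suppose that color $i$ has the largest size $M$ and that color $j$ has size at most $M-2$. An item $x$ of color $i$ can legally take at least $0.8t$ colors, including $i$. By minimality each of these has size at least $M-1$, so together they hold at least $0.8t(M-1)$ items. At most $(M-2)t/10+N/10\le (M-1)t/5$ items cannot be moved to $j$. So some item, of a color $\ell$ that $x$ can take, can be moved to $j$. Move it, and if $\ell\ne i$ move $x$ to $\ell$. This decreases the sum of squares, a contradiction. \qed

The next lemma halves a graph or digraph without disturbing its edge distribution.

\begin{LEM}\label{lem:halve}
Let $G$ be a graph and $D$ a digraph, both $2d$-regular and on $n$ vertices.
\begin{enumerate}[(a)]
\item $G$ has a $d$-regular orientation $G'$ with multiplicity at most $\lceil\mu(G)/2\rceil$ such that $e_{G'}(X,Y)=e_G(X,Y)/2+O(n^{3/2})$ for all $X,Y$.
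\item $D$ decomposes into two $d$-regular digraphs $D_1,D_2$ with multiplicity at most $\lceil\mu(D)/2\rceil$ such that $e_{D_t}(X,Y)=e_D(X,Y)/2+O(n^{3/2})$ for all $X,Y$ and $t=1,2$.
\end{enumerate}
\end{LEM}

\pf In (a) let $B=G$. In (b) let $B$ be the bipartite graph with an edge $u^+v^-$ for each arc $uv$ of $D$. Remove cycles of length $2$ from $B$ as long as possible, and then cycles of length $4$, of which there are at most $n^2$. What remains is simple and has no $4$-cycle, so it has $O(n^{3/2})$ edges. Its degrees are even, so it also decomposes into cycles.

In (a), orient each of all these cycles in one of its two directions. In (b), assign the edges of each cycle alternately to $D_1$ and $D_2$, in one of the two possible ways. Make the choices uniformly and independently. The degrees and multiplicities are then as required. For fixed $X,Y$, the $2$-cycles contribute exactly half of their edges. By Hoeffding's inequality, the contribution of the $4$-cycles is within $O(n^{3/2})$ of half with probability at least $1-5^{-n}$. There are only $4^n$ pairs $X,Y$. \qed

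We end this section with the division into cases.

\begin{LEM}\label{lem:structure}
Let $1/n\ll\nu\ll\tau,\ve$. Let $G$ be a $k$-regular graph on a set $V$ of $n$ vertices, with $\mu(G)\le r$ and $k\ge r\lfloor n/2\rfloor$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $e_G(X,V\setminus Y)\ge10\nu rn^2$ whenever $\tau n\le|X|\le(1-\tau)n$ and $|Y|\le|X|+\nu n$.
\item $k\le(1/2+\ve^3)rn$, and there is a frame with $|V_1|,|V_2|=(1/2\pm\ve^3)n$ in which there are at most $\ve^3rn^2$ bad edges and each vertex is incident with at most $k/2$ of them.
\end{enumerate}
\end{LEM}

\pf Here $o(\cdot)$ refers to $\nu\to0$ and $n\to\infty$. Suppose that $X,Y$ violate (a), and let $\overline X,\overline Y$ be their complements. By regularity, $e_G(\overline X,Y)-e_G(X,\overline Y)=k(|Y|-|X|)$. Hence both terms on the left are $o(rn^2)$, and $|X|-|Y|=o(n)$. From $k|X|\le r|X||Y|+o(rn^2)$ we get $|Y|\ge k/r-o(n)$, and likewise $|\overline Y|\ge k/r-o(n)$. So $k=(1/2+o(1))rn$, the four sets have size $n/2+o(n)$, and
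$$\sum_{x\in X,\,y\in Y}(r-\mu_G(xy))=o(rn^2).$$
If $u\in X\cap Y$ and $v\in Y\setminus X$, then $r-\mu_G(uv)$ is a term of this sum and $\mu_G(uv)$ is a term of $e_G(\overline X,Y)$. Thus $|X\cap Y||Y\setminus X|=o(n^2)$, and one of the two factors is $o(n)$. So $Y$ differs from $X$ or from $\overline X$ in $o(n)$ vertices. Accordingly, $(X,\overline X)$ is a clique frame or a bipartite frame with $o(rn^2)$ bad edges.

Among the frames of this type with both parts of size at least $n/4$, take one with the fewest bad edges. As above, its parts have size $n/2+o(n)$. Moving a vertex to the other part interchanges its good and bad edges, so no vertex has more than $k/2$ bad edges. \qed

\section{Proof of Theorem~\ref{thm:complete}}

We call the elements of $C$ \emph{colors}. To \emph{color} an edge of $H$ with $i$ is to move it from $H$ to $F_i$, which preserves (S4). The color $i$ \emph{meets} the vertices of $F_i$ and \emph{misses} the others. If $i$ misses both ends of an edge of $H$, then coloring this edge with $i$ leaves $F_i$ a balanced linear forest. By (S1), (S2) and (S4), in an $(r,\eta)$-system we have $|C|=(1/4\pm\eta)rn$, and each vertex outside $V_0$ is met by at most $2|C|-d_H(v)\le3\eta rn$ colors.

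The first lemma reduces the theorem to simple graphs.

\begin{LEM}\label{lem:split}
Let $1/n\ll\eta_0\ll1$ and $\eta_0\le\eta\le2\eta_0$. Let $r\ge2$, $r_1=\lfloor r/2\rfloor$ and $r_2=\lceil r/2\rceil$. In any $(r,\eta)$-system we can color some edges, partition the rest of $H$ into $H_1,H_2$, and partition $C$ into $C_1,C_2$, so that $H_t$ and $(F_i)_{i\in C_t}$ form an $(r_t,\eta+O((rn)^{-1/6}))$-system for $t=1,2$.
\end{LEM}

\pf Put each color into $C_1$ with probability $r_1/r$. For each pair $uv$, round $\mu_H(uv)r_1/r$ at random to an adjacent integer without changing its expectation, and put that many edges $uv$ into $H_1$. Make all these choices independently. Then $\mu(H_t)\le r_t$. By Hoeffding's inequality, we may assume that $|C_1|$, all the degrees $d_{H_1}(v)$, and all the sums $\sum_{i\in C_1}(2-d_{F_i}(v))$ are within $(rn)^{2/3}$ of their expectations. So
$$\sigma(v):=d_{H_1}(v)-\sum_{i\in C_1}(2-d_{F_i}(v))$$
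satisfies $|\sigma(v)|\le2(rn)^{2/3}$. Both halves satisfy (S4) once $\sigma$ vanishes.

Coloring an edge of $H_1$ with a color of $C_2$ decreases $\sigma$ by one at both ends. Coloring an edge of $H_2$ with a color of $C_1$ increases it by one. Doing this along a trail that alternates between $H_1$ and $H_2$ changes $\sigma$ only at the ends of the trail. Since the forests are balanced, the sum of $\sigma$ over $V_a\setminus V_0$ is even in a clique frame, and is the same for $a=1,2$ in a bipartite frame. So if $\sigma\ne0$, we can decrease $\sum_v|\sigma(v)|$ by two in one of the following ways.
\begin{enumerate}[---]
\item Join two vertices of some $V_a$ at which $\sigma$ has opposite signs by a trail of length $2$.
\item Join a vertex of $V_a$ and a vertex of $V_{a^*}$ at which $\sigma$ has the same sign by a trail of length $3$. In a clique frame the two vertices may coincide, if $|\sigma|\ge2$ there.
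\end{enumerate}

We need $O(n(rn)^{2/3})$ trails, and we choose them greedily. No vertex is used as an inner vertex more than $(rn)^{5/6}$ times, which bars $O(n(rn)^{-1/6})$ vertices. Throughout, a vertex of $V_a\setminus V_0$ is adjacent in each $H_t$ to all but $O(\eta)n$ vertices of $V_{a^*}$, so the trails exist. Each edge receives a color $i$ that misses both its ends and has $|V(F_i)|\le\sqrt\eta\,n-2$. The first condition bars $O(\eta)rn$ colors. The second bars $O(\sqrt\eta)rn$ colors, because $\sum_i|V(F_i)|=O(\eta)rn^2$ throughout. As $|C_t|\ge rn/20$, a color is always available. Each vertex loses $O((rn)^{5/6})$ edges in all, and the lemma follows. \qed

\begin{LEM}\label{lem:simple}
If $1/n\ll\eta\ll1$, then every $(1,\eta)$-system on $n$ vertices has a completion.
\end{LEM}

\pf Fix a large prime $L$, and assume that $\ve:=\sqrt\eta\ll1/L$. Put $m=n/(2L)$ and $\Lambda=\{1,\ldots,(L-1)/2\}$. Partition each $V_a\setminus V_0$ into \emph{classes} $V_a^u$ $(u\in\mathbb Z_L)$ of size $m+O(\ve n)$. We call $u$ the \emph{label} of the vertices in $V_a^u$.

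Orient each path of each $F_i$ as a directed path. In a clique frame, orient exactly half of the paths of $F_i$ that join $V_1$ and $V_2$ from $V_1$ to $V_2$. We say that $v^+$ is \emph{free} in color $i$ if no arc of $F_i$ leaves $v$, and that $v^-$ is free if no arc of $F_i$ enters $v$. For each color and each $a$, we have
\begin{equation}\label{eq:balance}
|\{x\in V_a: x^+\text{ is free}\}|=|\{y\in V_{a^*}:y^-\text{ is free}\}|.
\end{equation}
In a clique frame this follows from the choice of orientation. In a bipartite frame it follows from the definition of balance and the fact that the total numbers of free $x^+$ and free $y^-$ are equal. Coloring an oriented good edge $xy$ with $x^+$ and $y^-$ free preserves~\eqref{eq:balance}.

The proof has four steps. In the first three, an edge is only ever given a color that misses both its ends.

\medskip
\noindent{\bf Step 1: edges whose ends have the same label.}
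\smallskip

Orient these edges of $H$ so that among them the indegree and outdegree of each vertex differ by at most one. Then $m^2/2+O(\ve nm)$ of these arcs have their tail in $V_a^u$. Apply Lemma~\ref{lem:equitable} to them, for one pair $(a,u)$ after another. Two arcs conflict if they share a vertex, and a color is forbidden for an arc if it meets one of its ends. There are $|C|=Lm/2+O(\ve n)$ colors. Each arc has $O(m)$ conflicts and $O(m)$ forbidden colors. Each color meets $O(m/L)$ vertices with label $u$, so it is forbidden for $O(m^2/L)$ arcs. The lemma therefore applies, and each color receives $m/L+O(\ve n)$ arcs for each $(a,u)$.

\medskip
\noindent{\bf Step 2: the cells.}
\smallskip

Orient every remaining edge of $H$ so that it goes from some label $u$ to the label $u+j$ with $j\in\Lambda$. We call $j$ the \emph{type} of the arc. Put each color independently and uniformly into one of the \emph{groups} $C_j$ $(j\in\Lambda)$. For $x\notin V_0$, the number of colors in which $x^+$ is free is $|C|-m/2+O(\ve n)=|\Lambda|m+O(\ve n)$, and the same holds for $x^-$. By Chernoff's bound we may assume that each $x^+$ and each $x^-$ is free in $m+O(\ve n)$ colors of each group, that $|C_j|=m+O(m/L)$, and that the following holds.

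\begin{enumerate}
\item[(P)] Each vertex outside $V_0$ is met by $O(m/L)$ colors of each group. Each color meets $O(m/L)$ vertices of each class. For $j\in\Lambda$, each vertex of $V_a^u$ has uncolored arcs to all but $O(m/L)$ vertices of $V_{a^*}^{u+j}$, and from all but $O(m/L)$ vertices of $V_{a^*}^{u-j}$.
\end{enumerate}

The \emph{cell} $T(a,u,j)$ is the tripartite graph with parts $V_a^u$, $V_{a^*}^{u+j}$ and $C_j$ defined as follows. A vertex $x$ of the first part is adjacent to a vertex $y$ of the second if $xy$ is an uncolored arc. A color $i$ is adjacent to $x$ if $x^+$ is free in $i$, and to $y$ if $y^-$ is free in $i$. We measure the failure of divisibility by the following \emph{discrepancies}, where $i\in C_j$ in the third line:
\begin{align*}
\sigma_x^+(j)&=|\{\text{uncolored arcs of type $j$ leaving $x$}\}|-|\{i\in C_j: x^+\text{ is free in }i\}|,\\
\sigma_x^-(j)&=|\{\text{uncolored arcs of type $j$ entering $x$}\}|-|\{i\in C_j: x^-\text{ is free in }i\}|,\\
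\gamma_i(a,u)&=|\{x\in V_a^u:x^+\text{ is free in }i\}|-|\{y\in V_{a^*}^{u+j}:y^-\text{ is free in }i\}|.
\end{align*}
At present all discrepancies are $O(\ve n)$. If they all vanish, then all cells are divisible.

\medskip
\noindent{\bf Step 3: making the cells divisible.}
\smallskip

We color configurations of at most $2L$ arcs. In each of them at most two vertices, or at most two colors, are prescribed, and everything else is chosen by us. Suppose that at most $\theta n^2$ configurations are needed, where $\theta\ll1/L$, and that no vertex or color is prescribed more than $\sqrt\theta\,n$ times. Choose first the colors and then the vertices, and never choose one that has already been chosen $\sqrt\theta\,n$ times. This bars $O_L(\sqrt\theta)n$ candidates. A chosen color has to miss at most two prescribed vertices. A chosen vertex has to be new to the configuration, be missed by at most three colors, and be joined to at most two earlier vertices. By (P), these conditions bar $O(m/L)$ of the roughly $m$ candidates. So the greedy choice succeeds. Each vertex and each color receives $O_L(\sqrt\theta)n$ new arcs, and (P) persists. We use this in three rounds.

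\smallskip
(i) \emph{Sums over the types.} Put $\sigma_x=\sum_j\sigma_x^+(j)$. By (S4), $\sum_j\sigma_x^-(j)=-\sigma_x$. Together with~\eqref{eq:balance}, this gives $\sum_{x\in V_a\setminus V_0}\sigma_x=-\sum_{x\in V_{a^*}\setminus V_0}\sigma_x$. So unless all $\sigma_x$ vanish, there are $x,x'$ with $\sigma_x>0>\sigma_{x'}$, and in a clique frame we can take them in the same part. Every element of $\mathbb Z_L$ is a sum of three, and also of four, elements of $\Lambda$. Hence we can choose a directed path of three or four uncolored arcs from $x$ to $x'$. Reverse its arcs and give them distinct colors. This decreases $\sigma_x$ by one, increases $\sigma_{x'}$ by one, and changes no other $\sigma_y$. After $O_L(\ve)n^2$ such operations,
\begin{equation}\label{eq:rows}
\sum_{j\in\Lambda}\sigma_x^+(j)=\sum_{j\in\Lambda}\sigma_x^-(j)=0,\qquad \sum_{u\in\mathbb Z_L}\gamma_i(a,u)=0
\end{equation}
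for all $x$, $i$ and $a$, where the last equation is~\eqref{eq:balance}. The discrepancies are now $O_L(\ve^{1/2})n$. No more arcs will be reversed, so~\eqref{eq:rows} persists.

\smallskip
(ii) \emph{Sums over the classes and groups.} Fix $a$, and put
$$\alpha_j(u)=-\sum_{x\in V_a^u}\sigma_x^+(j),\qquad \beta_j(v)=-\sum_{y\in V_{a^*}^v}\sigma_y^-(j).$$
By~\eqref{eq:rows} we have $\sum_j\alpha_j(u)=\sum_j\beta_j(v)=0$, and by~\eqref{eq:balance} we have $\sum_u\alpha_j(u)=\sum_v\beta_j(v)$. The pairs $(u,v)$ with $v-u\in\Lambda$ form a connected bipartite graph on two copies of $\mathbb Z_L$. Using a spanning tree of it, we find for each $j\ne1$ integers $t_j(u,v)$ on these pairs such that
$$\sum_vt_j(u,v)=\alpha_j(u),\qquad\sum_ut_j(u,v)=\beta_j(v),\qquad t_j(u,v)=O_L(\ve^{1/2})n^2.$$
Put $t_1=-\sum_{j\ne1}t_j$. It satisfies the same conditions for $j=1$.

Let $M=\max|t_j(u,v)|$. For each $j$ and each of the pairs $(u,v)$, color $t_j(u,v)+M$ arcs from $V_a^u$ to $V_{a^*}^v$ with colors of $C_j$. Each pair $(u,v)$ loses $|\Lambda|M$ arcs. The group $C_j$ is used on $\alpha_j(u)+|\Lambda|M$ arcs leaving $V_a^u$ and on $\beta_j(v)+|\Lambda|M$ arcs entering $V_{a^*}^v$. So all $\alpha_j(u)$ and $\beta_j(v)$ become zero, and so does $\sum_{i\in C_j}\gamma_i(a,u)=\alpha_j(u)-\beta_j(u+j)$. Do this for $a=1,2$. The discrepancies are now $O_L(\ve^{1/4})n$.

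\smallskip
(iii) \emph{Individual discrepancies.} Let $j\ne j'$ be types, $i\in C_j$ and $i'\in C_{j'}$. Take distinct vertices $x_u\in V_a^u$ and $y_u\in V_{a^*}^u$ for $u\in\mathbb Z_L$. Color all the arcs $e_u=x_uy_{u+j'}$ with $i$, and all the arcs $f_u=x_uy_{u+j}$ with $i'$. This changes no discrepancy. We use three variations of this configuration.

First, for one $u$, let $e_u$ start at $x$ and $f_u$ at $x'$, where $x,x'\in V_a^u$ are distinct. Then $\sigma_x^+(j')$ and $\sigma_{x'}^+(j)$ decrease by one, $\sigma_x^+(j)$ and $\sigma_{x'}^+(j')$ increase by one, and nothing else changes. Take $j=1$. For each $j'\ne1$, apply this to pairs with $\sigma_x^+(j')>0>\sigma_{x'}^+(j')$. By (ii), this continues until all $\sigma^+_x(j')$ vanish. Then all $\sigma_x^+(1)$ vanish by~\eqref{eq:rows}.

Second, using two different heads in one class instead, we make all $\sigma_y^-(j)$ vanish in the same way.

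Third, put $t=j'-j$ and let $u\ne0$. Color $e_u,e_{u+t},\ldots,e_{-t}$ with $i$, and the other arcs $e_w$ with a second color $i''\in C_j$. Coloring $e_w$ decreases $\gamma(a,w)$ and increases $\gamma(a,w+t)$ by one for the color used. So $\gamma_i(a,u)$ and $\gamma_{i''}(a,0)$ decrease by one, $\gamma_i(a,0)$ and $\gamma_{i''}(a,u)$ increase by one, and nothing else changes. Apply this to pairs with $\gamma_i(a,u)>0>\gamma_{i''}(a,u)$. By (ii) and~\eqref{eq:rows}, all $\gamma_i(a,u)$ vanish in the end.

In this round each vertex and each color is prescribed $O_L(\ve^{1/4})n$ times, so the greedy choice succeeds. Now all cells are divisible and (P) holds.

\medskip
\noindent{\bf Step 4: switches and Latin squares.}
\smallskip

From now on the colors of $C_j$ are used only on arcs of type $j$, so we may treat each $j$ separately. Fix $j$, put $I=C_j$ and $W_a^s=V_a^{sj}$, and call $W_1^s\cup W_2^s$ \emph{layer} $s$, where $s\in\mathbb Z_L$. Since $L$ is prime, the layers partition $V\setminus V_0$. Each uncolored arc of type $j$ goes from one layer to the next.

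We call the arcs colored so far \emph{old}. The old arcs of color $i$ form a linear forest, and one of its paths starts in $V_1$ and ends in $V_2$. In a clique frame this holds by the initial orientation, and in a bipartite frame an arc from Step 1 is such a path. Fix one such path and call it the \emph{bridge} of color $i$.

The remaining arcs are colored in two ways. Some are colored individually, and these and the old arcs are called \emph{marked}. The others are colored by \emph{filling} a layer $s$. To fill it, we apply Lemma~\ref{lem:latin} to the two cells $T(a,sj,j)$, and color $xy$ with $i$ for each triangle $xyi$. Coloring an arc deletes a triangle from its cell, so the cells stay divisible. A vertex is \emph{clean} for $i$ if it lies on no marked arc of color $i$. We maintain the following.

\begin{enumerate}
\item[(Q)] Each vertex outside $V_0$ is clean for all but $O(m/\sqrt L)$ colors of $I$. Each color of $I$ has $O(m/\sqrt L)$ non-clean vertices in each class. In each unfilled cell, each vertex has $O(m/\sqrt L)$ non-neighbors in each of the other parts.
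\end{enumerate}
As $L$ is large, (Q) ensures that Lemma~\ref{lem:latin} applies whenever we fill a layer.

A \emph{switch} has a \emph{main color} $i$, two \emph{helper colors} $p,q$, and nine vertices
$$x_1,x_2\in W_a^s,\qquad y_1,y_2,y_3\in W_{a^*}^{s+1},\qquad w_1,w_2\in W_a^{s+2},\qquad z_1,z_2\in W_{a^*}^{s+3}.$$
Its $14$ arcs are colored according to one of the two rows below.
$$
\begin{array}{c|c|c|c}
 & i&p&q\\ \hline
\text{state 1}& x_1y_1,\ x_2y_2& x_1y_2w_1z_1,\ x_2y_3w_2z_2& x_1y_3w_1z_2,\ x_2y_1w_2z_1\\
\text{state 2}& x_1y_2,\ x_2y_1& x_1y_3w_2z_1,\ x_2y_2w_1z_2& x_1y_1w_2z_2,\ x_2y_3w_1z_1
\end{array}
$$
Both rows use the same arcs. Changing the state exchanges the successors of $x_1$ and $x_2$ in color $i$. In each helper color, it replaces two \emph{helper paths} by two paths with the same pairs of ends and, together, the same inner vertices. We call $x_1$ and $x_2$ \emph{anchors} of color $i$. Switches are always inserted in state 1. Let $\Gamma_i$ be the undirected graph formed by the arcs of color $i$ and by one extra edge $x_1x_2$ for each switch with main color $i$.

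\begin{CLA}\label{cla:link}
Suppose that (Q) holds and that layers $s,\ldots,s+4$ are unfilled. For each $i\in I$, let $U_i\subseteq W_a^s$ be a set of $O(m/L)$ vertices $x$ with $x^+$ free in color $i$. Suppose that each vertex lies in $O(m/\sqrt L)$ of these sets. Then we can insert switches so that the following hold for each $i\in I$.
\begin{enumerate}[(a)]
\item Every vertex of $U_i$ becomes an anchor of color $i$.
\item One component of $\Gamma_i$ contains all new anchors of color $i$ and at least four \emph{spare} vertices $x\in W_a^{s+2}$. Each spare vertex $x$ is entered by a marked arc of color $i$ from an anchor, and $x^+$ is free in color $i$.
\item Each new helper path lies on vertices that were clean for its color.
\end{enumerate}
Each vertex and each color receives $O(m/\sqrt L)$ new arcs, and $O(m/\sqrt L)$ of the new arcs enter any one vertex, with a constant in this last bound that does not depend on those in the hypotheses.
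\end{CLA}

\pf Add at most four clean vertices to each $U_i$, so that $U_i=\{u_1,\ldots,u_t\}$ with $t\ge4$ even. Insert switches with main color $i$ and anchors $u_1u_2,u_3u_4,\ldots,u_{t-1}u_t$. Let $u_\ell'$ be the successor of $u_\ell$ in color $i$. Then insert switches with main color $i$ and anchors $u_2'u_3',u_4'u_5',\ldots,u_t'u_1'$. The successors of the $u_\ell'$ are the spare vertices. This gives (a) and (b).

There are $O(m^2/L)$ switches in all, and we build them greedily. No vertex and no helper color is chosen more than $m/\sqrt L$ times, which bars $O(m/\sqrt L)$ candidates. Given the anchors, choose distinct $p,q\in I\setminus\{i\}$ such that both anchors are clean for $p$ and $q$ and lie outside $U_p\cup U_q$. Then choose the other seven vertices in the order listed. Each has to be clean for $i$, $p$ and $q$, and to receive uncolored arcs from two earlier vertices. By (Q) and the bounds on the numbers of choices, each condition bars $O(m/\sqrt L)$ candidates. This gives (c) and the stated bounds, since each choice of a vertex makes at most two arcs enter it. \qed

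We use the claim in two phases. Each class is involved in a bounded number of applications. The constants in their hypotheses will not depend on the constant in (Q), so (Q) is maintained.

\smallskip
\emph{Phase 1.} For $a=1,2$, apply Claim~\ref{cla:link} with $s=0,2,4,\ldots,2(L-1)$ in turn. As $L$ is odd, this visits each layer once. Let $U_i$ consist of the last vertices of the old paths of color $i$ that lie in $W_a^s$, together with one spare vertex from the preceding application if $s\ne0$. The hypotheses hold by (P) and the last bound in the claim. Afterwards each color has at least two unused spare vertices in every class.

Let $y\in W_1^s$ be the first vertex of the bridge of color $i$. Take an unused spare vertex $x\in W_1^{s-2}$ and a clean vertex $w\in W_{1^*}^{s-1}$ such that $xw$ and $wy$ are uncolored arcs, and color both arcs with $i$. As before, we can do this for all $i$ while choosing no $w$ more than $m/\sqrt L$ times. The last vertex of the bridge lies in $V_2$, so this connects the anchors made for $a=1$ with those made for $a=2$. Now all anchors of color $i$ lie in one component of $\Gamma_i$, and the last vertex of each old path is an anchor of its color.

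\smallskip
\emph{Phase 2.} Partition layer $0$ into sets $Z_1,\ldots,Z_h$ of size $O(m/L)$, where $h=\lfloor L/5\rfloor-2$. Fill the layers in the order $s=0,1,\ldots,L-1$. If $5g\le s\le5g+4$ for some $g\in\{1,\ldots,h\}$, do the following just before filling layer $s$.

Call a pair $(x,i)$ \emph{exposed} if $x^+$ is free in color $i$ and $x$ is the last vertex of a path of color $i$ that starts in $Z_g$, has $s$ arcs, and contains no old arc and no anchor of color $i$. Then $x$ lies in layer $s$. If $s=5g$, call $x$ \emph{overloaded} if it is in more than $m/\sqrt L$ exposed pairs. For $s>5g$, no vertex of layer $s$ is called overloaded. For $a=1,2$, apply Claim~\ref{cla:link} with $U_i$ consisting of one unused spare vertex and all $x\in W_a^s$ such that $(x,i)$ is exposed and $x$ is not overloaded.

We check the hypotheses. Layers $s,\ldots,s+4$ are unfilled, since $s+4<L$. Each color is in at most $|Z_g|=O(m/L)$ exposed pairs. Consequently layer $5g$ has $O(m/\sqrt L)$ overloaded vertices. For $s=5g$, the bound on the number of sets containing a vertex holds by definition.

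Suppose that $s>5g$ and that $(x,i)$ is exposed, and let $x'x$ be the last arc of its path. If this arc is unmarked, then $(x',i)$ was exposed before layer $s-1$ was filled. Since $x'$ did not become an anchor, it was overloaded. As $H$ is simple, only $O(m/\sqrt L)$ arcs go from overloaded vertices to $x$. By the last bound in the claim, only $O(m/\sqrt L)$ arcs of switches enter $x$. The arcs colored at the end of Phase 1 do not occur here, as they lie on marked paths that come from anchors. So $x$ is in $O(m/\sqrt L)$ exposed pairs, as required.

Because each $U_i$ contains a spare vertex, all anchors of color $i$ stay in one component of $\Gamma_i$. When all layers are filled, every arc of type $j$ is colored. Each color of $I$ is then a \emph{cycle factor}, that is, a union of disjoint directed cycles covering $V$.

\begin{CLA}\label{cla:anchor}
Every cycle of color $i$ contains an anchor of color $i$.
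\end{CLA}

\pf Suppose that a cycle $Z$ of color $i$ does not. The last vertex of each old path is an anchor, so $Z$ has no old arc. Thus each arc of $Z$ goes from one layer to the next, and $Z$ has a vertex $v_0$ in some $Z_g$. Let $v_0,v_1,v_2,\ldots$ be its consecutive vertices.

By Claim~\ref{cla:link}(c), a helper path is disjoint from all earlier marked arcs of its color. It meets a later one only if its last vertex becomes an anchor. Every other marked arc lies on a marked path of its color that contains an anchor. Hence each maximal marked path in $Z$ is a single helper path, and has three arcs. So for some $s\in\{5g+1,\ldots,5g+4\}$, the arc $v_sv_{s+1}$ is unmarked. Then $(v_s,i)$ was exposed before layer $s$ was filled, and $v_s$ became an anchor, a contradiction. \qed

By Claim~\ref{cla:anchor}, each $\Gamma_i$ is connected. The switches are arc-disjoint, so their states can be chosen independently, and every choice makes each color a cycle factor.

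Every choice also leaves each $\Gamma_i$ connected. A switch with main color $i$ connects $x_1,x_2,y_1,y_2$ in both states. A switch with helper color $i$ joins the same two pairs of ends in both states, and the inner vertices of its helper paths have degree two in $\Gamma_i$.

Choose the states so that the total number of cycles is as small as possible. Suppose that color $i$ has more than one cycle. As $\Gamma_i$ is connected, some switch with main color $i$ has its anchors on different cycles. Changing its state merges these two cycles, and does not change the number of cycles of any other color. This contradicts the choice of states. So each color is a Hamilton cycle. Since only arcs of $H$ have been recolored, we have a completion. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:complete}}.\quad
Choose $\eta_0$ so small that Lemma~\ref{lem:split} holds and that Lemma~\ref{lem:simple} holds for $\eta=2\eta_0$. Apply Lemma~\ref{lem:split} repeatedly until every system has $r=1$. Each application divides $r$ by at least $3/2$. So along any branch the increments $O((rn)^{-1/6})$ add up to $O(n^{-1/6})<\eta_0$, whatever the initial value of $r$. We obtain $(1,2\eta_0)$-systems, and Lemma~\ref{lem:simple} completes each of them. \qed

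\section{Proof of Theorem~\ref{thm:main}}

Let $\tau>0$ be small enough for Theorems~\ref{thm:KOT} and~\ref{thm:KO} with $\alpha=1/10$. (A robust $(\nu,\tau)$-outexpander remains one when $\tau$ is increased.) Let $\ve\ll\eta_0$ and $1/n_0\ll\nu\ll\tau,\ve$. Throughout this section, $G$ is a $k$-regular graph on a set $V$ of $n\ge n_0$ vertices, with $\mu(G)\le r$ and $k\ge r\lfloor n/2\rfloor$.

\subsection{The expanding case}

\begin{LEM}\label{lem:expander}
If $G$ satisfies Lemma~\ref{lem:structure}(a), then $G$ has a Hamilton decomposition.
\end{LEM}

\pf Suppose that a simple digraph $D$ on $V$ has $e_D(X,V\setminus Y)>\nu n^2$ for all $X,Y$ as in Lemma~\ref{lem:structure}(a). Then $D$ is a robust $(\nu,\tau)$-outexpander. To see this, take for $Y$ the set of vertices with at least $\nu n$ inneighbors in $X$.

Let $q$ be the power of two with $r\le q<2r$. Let $G'$ be obtained from $G$ by deleting at most $2q$ edges at each vertex. Then $e_{G'}(X,V\setminus Y)\ge9\nu rn^2$ for all these $X,Y$. So the simple graph underlying $G'$, viewed as a symmetric digraph, is a robust $(\nu,\tau)$-outexpander with all degrees at least $n/3$. By Theorem~\ref{thm:KOT}, $G'$ has a Hamilton cycle. Hence we can remove from $G$ a perfect matching if $k$ is odd, and then fewer than $q$ Hamilton cycles, so that the remaining graph $G'$ is regular of degree divisible by $2q$.

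Orient $G'$ by Lemma~\ref{lem:halve}(a), and apply Lemma~\ref{lem:halve}(b) in $\log_2q$ rounds. This gives $q$ simple regular digraphs, each of degree at least $n/10$. Each round halves the errors from the earlier rounds. So each of these digraphs $D$ satisfies
$$e_D(X,V\setminus Y)\ge\frac{9\nu rn^2}{2q}-O(n^{3/2})>\nu n^2$$
for all $X,Y$ as above. By Theorem~\ref{thm:KO}, each decomposes into Hamilton cycles. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\pf By Lemma~\ref{lem:expander}, we may assume that $G$ has a frame as in Lemma~\ref{lem:structure}(b), with $|V_1|\ge|V_2|$. Put $d=\lfloor k/2\rfloor$, so that $d=(1/4\pm\ve)rn$. Let $V_0$ be the set of vertices incident with at least $\ve rn$ bad edges, and call the other vertices \emph{ordinary}. Then $|V_0|\le2\ve^2n$, so each vertex sends at most $2\ve^2rn$ edges to $V_0$. Our aim is to put all bad edges and all edges at $V_0$ into $d$ balanced linear forests, and then to apply Theorem~\ref{thm:complete}.

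We first record two counts for a clique frame. By~\eqref{eq:cut}, there are at least $k$ bad edges. Next, let $x,y\in V_a$ be distinct, and put $A=V_a\setminus\{x,y\}$, $B=V_{3-a}$ and $h=\lfloor n/2\rfloor$. Each vertex of $A$ sends at least $r(h+1-|A|)$ edges out of $A$, and similarly for $B$. We have $(h+1-|A|)+(h+1-|B|)\ge3$, and both sets have at least $(1/2-\ve)n$ vertices. So the numbers of edges leaving $A$ and leaving $B$ add up to at least $2.9k$. At most $2k$ of these edges end at $x$ or $y$. Therefore
\begin{equation}\label{eq:pair}
\text{at least $0.45k$ bad edges avoid both $x$ and $y$.}
\end{equation}

If $k$ is odd, then $n$ is even, and we remove a perfect matching as follows. In a clique frame, start with one bad edge if $|V_1|$ is odd, and with none otherwise. In a bipartite frame, put $c=|V_1|-|V_2|$. Then $G[V_1]$ has at least $ck/2$ edges and maximum degree at most $k/2$, so we can start with a matching of $c/2$ edges in $G[V_1]$. In both cases, match the remaining vertices of $V_0$ greedily to ordinary vertices by good edges. This is possible because each vertex has at least $k/(2r)$ neighbors along good edges. An ordinary vertex of $V_a$ is adjacent to all but $O(\ve)n$ vertices of $V_{a^*}$. So the theorems of Dirac and Hall complete the matching with good edges.

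We may thus assume that $G$ is $2d$-regular and that each vertex has at most $d$ bad edges. In a clique frame, the number of bad edges is even and at least $2d$, and~\eqref{eq:pair} holds with $0.8d$ in place of $0.45k$. We use the colors $1,\ldots,d$, and write $F_i$ for the graph formed by the edges of color $i$. We first color the bad edges and the edges inside $V_0$, so that each $F_i$ is a balanced linear forest.

\medskip
{\bf\noindent Case 1: the frame is bipartite.}
\smallskip

By regularity, $G[V_1]$ has $cd$ more edges than $G[V_2]$, where $c=|V_1|-|V_2|$. In each $G[V_a]$, split every vertex $x\in V_0$ into two copies. The first copy receives at most $0.9d$ edges, including all the edges from $x$ to $V_0$, and the second receives at most $0.1d+1$ edges. Since $0.9d+r\le d$, Theorem~\ref{thm:equal} partitions each of the two split graphs into $d$ matchings of nearly equal size. Number these so that, for each $i$, the $i$th matching from $V_1$ has exactly $c$ more edges than the $i$th matching from $V_2$. Give both color $i$, and identify the copies again.

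In $F_i$, all degrees are at most two, ordinary vertices have degree at most one, and the edges inside $V_0$ form a matching. So $F_i$ is a linear forest, and it is balanced by the choice of numbering.

Now take the good edges $xy$ inside $V_0$ one at a time. Choose a color in which $x$ and $y$ both have degree at most one and neither has a neighbor in $V_0$. At most $0.2d+2+4\ve^2rn<d$ colors are excluded. In the chosen color, each of $x$ and $y$ is isolated or is joined only to an ordinary vertex of degree one. Thus adding $xy$ creates no cycle, and it preserves balance.

\medskip
{\bf\noindent Case 2: the frame is a clique frame.}
\smallskip

The bad edges form a bipartite graph of maximum degree at most $d$. By Theorem~\ref{thm:equal}, we can color them so that each $F_i$ is a matching with $s$ or $s+1$ edges, where $2\le s=O(\ve^3)n$. Call a color \emph{odd} or \emph{even} according to its number of bad edges. We will make every color even, while keeping it a linear forest in which some component is a single bad edge. Such a forest is balanced. We use the following observation repeatedly.

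\begin{enumerate}
\item[($*$)] If an edge is added to a matching with at least three edges and is parallel to none of them, the result is a linear forest in which one of the original edges is still a component.
\end{enumerate}

Let $W\subseteq V_0$ be the set of vertices with at least $d/10$ bad edges. Then $|W|\le20(s+1)$. The good edges inside $W$ can be partitioned greedily into at most $4r|W|$ matchings, each inside $V_1$ or inside $V_2$. Splitting each into a bounded number of parts, we obtain $O(\ve^2)d$ such matchings $N$, each with at most $\max\{1,\lfloor s/4\rfloor\}$ edges.

Call a color \emph{suitable} for $N$ if it has an edge disjoint from $V(N)$. If $s\ge3$, then every color is suitable, since $N$ meets at most $2|E(N)|<s$ edges of a color. If $s=2$, then at least $0.8d/3>d/4$ colors are suitable, by~\eqref{eq:pair}.

For each $N$ in turn, choose a suitable color $i$ that has not been modified, taking an even one if possible. Add $N$ to $F_i$. The result is a linear forest, since $N$ lies in one part and the vertices of the other part have degree at most one. Some bad edge $e$ is still a component. If $i$ is odd, then at least $d/5$ unmodified colors are odd. Move a bad edge $e'\ne e$ from $F_i$ to one of them that has no edge parallel to $e'$. By ($*$), both colors are now as required.

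An even number of odd colors remain. They are matchings of the same size, which is at least three. As long as one of them has an edge parallel to no edge of another, move that edge to the other. This settles both colors, by ($*$). When the process stops, the odd colors that are left are parallel copies of one matching, so there are at most $r$ of them. At this point at least $d/3$ colors are even matchings of bad edges, each with at least $\max\{2,s-1\}$ edges.

Pair up the remaining odd colors. For each pair $F,F'$, fix an edge $e\in E(F')$. Choose a new color $F''$ among these even matchings, so that $F''$ has no edge parallel to $e$ and has an edge $f$ parallel to no edge of $F$. These conditions exclude $O(r)$ colors. Move $f$ to $F$. If $F''$ had at least four edges, move $e$ from $F'$ to $F''$. If it had two, move instead an edge of $F'$ that is disjoint from the remaining edge of $F''$. By ($*$), all three colors are now as required. Thus every $F_i$ is a balanced linear forest.

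Each good edge inside $V_0$ that is still uncolored has an end $y\notin W$. Let $x$ be its other end. Give it a color that misses $y$ and in which $x$ has degree at most one. At most $d/10+d/2+4\ve^2rn<d$ colors are excluded. This adds a new one-edge path or extends a path within the same part, so $F_i$ remains a balanced linear forest.

\medskip
We now continue with both cases together. It remains to color the good edges from $V_0$ to ordinary vertices. Each will get a color that misses its ordinary end, so the $F_i$ remain balanced linear forests. Throughout, we have $|V(F_i)|=O(\ve^2)n$, and each ordinary vertex is met by $O(\ve)rn$ colors.

Treat the vertices $x\in V_0$ in turn. By regularity, the number of uncolored edges at $x$ is
$$t=\sum_{i=1}^d(2-d_{F_i}(x))\ge d-2\ve^2rn.$$
Each color is unavailable for $O(\ve^2)rn$ of these edges, and each of these edges is unavailable for $O(\ve)rn$ colors. At most $t/2$ colors miss $x$, so we can greedily give each of them one edge at $x$. This leaves $t'\ge t/2$ uncolored edges at $x$, and exactly $t'$ colors in which $x$ has degree one. By Hall's theorem, these edges can be matched to these colors. Now $x$ has degree two in every $F_i$.

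Let $H$ be the graph on $V\setminus V_0$ formed by the uncolored edges. All its edges are good, and $\delta(H)\ge(1/2-2\ve)rn$. Condition (S4) holds because $G$ is $2d$-regular. As $\ve\ll\eta_0$, the graph $H$ and the forests $F_1,\ldots,F_d$ form an $(r,\eta_0)$-system. By Theorem~\ref{thm:complete} it has a completion. Together with the perfect matching removed when $k$ is odd, this is a Hamilton decomposition of the original graph. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:tsp}}.\quad
The functions $x$ in question form a rational polytope, so we may assume that $x$ is rational. Choose a positive integer $N$ such that $Nx$ is integral and $r=2N/\lfloor n/2\rfloor$ is an integer. The graph with multiplicities $Nx(e)$ is regular of degree $2N=r\lfloor n/2\rfloor$ and has multiplicity at most $r$. By Theorem~\ref{thm:main}, it decomposes into $N$ Hamilton cycles, and $x$ is the average of their incidence vectors. \qed

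\end{document}
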